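\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{{\ulcorner}}
\newcommand{\csp}{{\lrcorner}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of Groth's characterizations of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth showed that the stability of a derivator can be expressed by the
commutation of homotopy finite limits with homotopy finite colimits, by
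analogous conditions on Kan extensions, and, in the pointed case, by the
preservation of fibers under cones. We derive all these equivalences from the
elementary calculus of Kan extensions. One direction is an induction over
finite posets. The other applies the cone to one rectangle of degenerate
squares and then uses the pasting law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Limits and colimits seldom commute. In spectra and in chain complexes, however,
finite homotopy colimits can be exchanged with all homotopy limits. Both
examples are \emph{stable}: they have a zero object, and their cocartesian
squares are the same as their cartesian squares. Groth proved in the language
of derivators that such exchange laws characterize stability.

\begin{thm*}[{\cite{Gro16a}}]
Each of the following conditions on a derivator $\D$ implies all the others.
\begin{enumerate}
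\item $\D$ is stable.
\item $\D$ has a zero object, and fibers are preserved by the cone
$C\colon\D^{[1]}\to\D$.
\item In $\D$, colimits of homotopy finite shape commute with limits of
homotopy finite shape.
\item In $\D$, all right Kan extensions commute with the left homotopy finite
left Kan extensions.
\item In $\D$, all left Kan extensions commute with the right homotopy finite
right Kan extensions.
\end{enumerate}
\end{thm*}

The proof in \cite{Gro16a}, which reappears in the paper of Groth and Shulman
\cite[\S2]{GS17}, is a reduction to two substantial results. The first, due to
Ponto and Shulman \cite[Thm.~7.1]{PS14}, builds homotopy finite colimits from
pushouts and initial objects by means of semisimplicial bar constructions; it
is extended to Kan extensions in \cite[Thm.~9.14]{Gro16b}. The second, due to
Groth, Ponto, and Shulman \cite[Thm.~7.1]{GPS14}, says that a pointed derivator
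with invertible suspension is stable. Its proof uses their Mayer--Vietoris
theorem and an adaptation of \cite[Prop.~1.1.3.4]{HA}.

\medskip
\textbf{Question:} Can the theorem be read off directly from the basic rules
for Kan extensions and squares?
\medskip

We show that it can, and we obtain the full list of nine conditions from
\cite[\S3]{Gro16a} in this way (Theorem~\ref{thm:main}). Neither of the two
results above is assumed. What we need from the first is reproved in a page,
with no bar construction, and the second is bypassed.

\medskip
\textbf{Answer:} Removing a maximal element writes a colimit over a finite
poset as a pushout of simpler colimits, and subdivision reduces homotopy finite
categories to finite posets. This gives the exchange laws. For the converse,
consider the rectangle
\[
\xymatrix@-0.8pc{
x\ar[r]^-f\ar[d]&y\ar[r]\ar[d]&0\ar[d]\\
0\ar[r]&Cf\ar[r]&\Sigma x.
}
\]
Its right square and its outer square are both cones of maps between degenerate
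fiber squares. If cones preserve fibers, these two squares are cartesian, and
hence so is the left one.
\medskip

Several ingredients are not ours. Subdivision and the last vertex functor are
classical (compare \cite[Tag~02MU]{Ker}), and our induction is a form of the
usual construction of finite colimits by attaching cells (compare
\cite[Cor.~4.4.2.4]{HTT}). Producing cartesian squares as colimits of
degenerate ones is an idea from the proof of \cite[Prop.~1.1.3.4]{HA}, and we
write the rectangle as a diagram of quotients in the manner of Waldhausen's
$S_\bullet$-construction \cite{Wal85}. We regard the passage from cofiber
squares to general cocartesian squares by pasting as folklore. The formal
implications in \S\ref{sec:char} follow \cite{Gro16a}. Our contribution is the
direct use of the hypothesis on cones in \S\ref{sec:cones}, together with the
short route to finite colimits in \S\ref{sec:finite}.

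The paper is arranged accordingly. Section~\ref{sec:finite} treats right exact
morphisms, \S\ref{sec:cones} treats cones and fibers, and \S\ref{sec:char}
assembles the theorem.

\medskip
\textbf{Prerequisites.} Derivators are defined as in \cite[\S2]{GPS14} and are
not assumed to be strong. Axiom (Der2) says that isomorphisms are detected
pointwise, and (Der4) is the pointwise formula for Kan extensions. We write
$\pi_A\colon A\to\one$ for the functor to the terminal category. A functor
$u\colon A\to B$ is \emph{homotopy final} if the canonical map
$\colim_Au^\ast\to\colim_B$ is invertible in every derivator. In
$\square=[1]\times[1]$ the first coordinate is drawn horizontally, and we put
$\spn=\square-\{(1,1)\}$ and $\csp=\square-\{(0,0)\}$. A square $X$ is
\emph{cocartesian} if it is left Kan extended from $\spn$, or equivalently if
the canonical map $\colim_\spn(X|_\spn)\to X_{(1,1)}$ is invertible.
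\emph{Cartesian} is the dual notion.

Besides the axioms and the compatibility of mates with pasting, we use the
following five facts and their duals, all from \cite{Gro13}.
\begin{itemize}
\item[(F1)] Right adjoint functors are homotopy final (Prop.~1.18).
\item[(F2)] Kan extensions along fully faithful functors are fully faithful.
If $u\colon A\to B$ is a sieve, the essential image of $u_\ast$ consists of the
diagrams whose values outside $A$ are terminal (Props.~1.20 and~1.23).
\item[(F3)] Each shift $\D^A=\D(A\times-)$ is a derivator. The morphisms
$u^\ast\colon\D^B\to\D^A$ and $u_!\colon\D^A\to\D^B$ preserve left Kan
extensions. A square in $\D^A$ is cocartesian if and only if it is so at each
$a\in A$ (Thm.~1.25 and \S2).
\item[(F4)] A square whose top edge is invertible is cocartesian if and only if
its bottom edge is invertible, and likewise for the left and right edges
(Prop.~3.12). So a square with two parallel invertible edges is both
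cocartesian and cartesian.
\item[(F5)] Consider a diagram of shape $[2]\times[1]$. If its left square is
cocartesian, then its right square is cocartesian if and only if its outer
square is. Dually, if its right square is cartesian, then its left square is
cartesian if and only if its outer square is (Prop.~3.13).
\end{itemize}

\section{Finite posets and right exact morphisms}\label{sec:finite}

The aim of this section is to show that a morphism preserving initial objects
and pushouts preserves all suitably finite left Kan extensions.

A morphism of derivators $G\colon\D\to\E$ \textbf{preserves left Kan extensions
along $u$} if the canonical mate $\theta_u\colon u_!G\to Gu_!$ is invertible.
For $u=\pi_A$ we say that $G$ \textbf{preserves $A$-colimits}. We call $G$
\textbf{right exact} if it preserves $\emptyset$-colimits and $\spn$-colimits;
\textbf{left exact} is dual. The formal properties in the next lemma are
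standard (see \cite{Gro16b}), and we include the argument.

\begin{lem}\label{lem:formal}
Let $G\colon\D\to\E$ be a morphism of derivators and $u\colon A\to B$ a
functor.
\begin{enumerate}
\item If $G$ preserves left Kan extensions along $u$ and preserves
$B$-colimits, then it preserves $A$-colimits.
\item If $G$ preserves $(u/b)$-colimits for all $b\in B$, then it preserves
left Kan extensions along $u$.
\item If $u$ is homotopy final and $G$ preserves $A$-colimits, then it
preserves $B$-colimits.
\item For a cocartesian square $X$, the square $GX$ is cocartesian if and only
if $\theta_{\pi_\spn}$ is invertible at $X|_\spn$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (i) holds because $\theta_{\pi_A}$ is the composite
\[
\colim_Bu_!G\to\colim_BGu_!\to G\colim_Bu_!.
\]
For the others, let $rp\to vq$ be a natural transformation in a square of small
categories, with mate $\beta\colon q_!p^\ast\to v^\ast r_!$. Since mates are
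compatible with pasting, the following diagram commutes, where the structure
isomorphisms of $G$ are suppressed:
\[
\xymatrix{
q_!p^\ast G\ar[r]^-{\beta G}\ar[d]_-{\theta_qp^\ast}&
v^\ast r_!G\ar[d]^-{v^\ast\theta_r}\\
Gq_!p^\ast\ar[r]_-{G\beta}&Gv^\ast r_!.
}
\]
For (ii) take the slice square of $r=u$ at $v=b$. The horizontal maps are
invertible by (Der4), and (Der2) finishes the argument. For (iii) take
$(p,q,r,v)=(u,\pi_A,\pi_B,\id)$; the horizontal maps are invertible by
finality. For (iv) let $p\colon\spn\to\square$ be the inclusion and
$(q,r,v)=(\pi_\spn,\id,(1,1))$. At $X$ the bottom and right maps are
invertible, so the top map is invertible exactly when the left one is.
\end{proof}

Every span extends to a cocartesian square. Hence, by (iv), $G$ is right exact
precisely when it preserves initial objects and cocartesian squares. By (iii)
and (F1), every $G$ preserves $A$-colimits when $A$ has a terminal object.

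\begin{prop}\label{prop:poset}
A right exact morphism $G$ preserves $P$-colimits for every finite poset $P$.
\end{prop}

\begin{proof}
We induct on the cardinality of $P$, the empty case being part of the
hypothesis. Choose a maximal element $m$ and define a monotone map
$u\colon P\to\spn$ by
\[
u(p)=(0,0)\ \text{ if }p<m,\qquad u(m)=(1,0),\qquad
u(p)=(0,1)\ \text{ if }p\not\leq m.
\]
Its three slices are $P_{<m}$, $P_{\leq m}$, and $P-\{m\}$. The first and third
are smaller than $P$, and the second has a terminal object. So $G$ preserves
left Kan extensions along $u$ by Lemma~\ref{lem:formal}(ii). As it also
preserves $\spn$-colimits, Lemma~\ref{lem:formal}(i) applies.
\end{proof}

Call a finite skeletal category \textbf{strictly homotopy finite} if all its
endomorphisms are identities, and call any equivalent category
\textbf{homotopy finite}.

\begin{lem}\label{lem:sd}
Every homotopy finite category $A$ receives a homotopy final functor from a
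finite poset.
\end{lem}

\begin{proof}
Equivalences are homotopy final by (F1), so we may assume that $A$ is strictly
homotopy finite. A \emph{chain} is a subcategory of $A$, not necessarily full,
that is isomorphic to $[n]$ for some $n\geq0$. Let $P$ be the finite poset of
chains under inclusion. The functor $\ell\colon P\to A$ sends a chain to its
last object, and sends $\sigma\subseteq\tau$ to the unique arrow
$\ell\sigma\to\ell\tau$ in $\tau$.

Fix $a\in A$ and let $P_a$ be the poset of chains ending in $a$. We claim that
both functors in
\[
\one\xleftarrow{\ \pi\ }P_a\longrightarrow(\ell/a),
\qquad\text{the second being }\tau\mapsto(\tau,\id_a),
\]
are right adjoints. For $\pi$ this holds because $\{a\}$ is the least element
of $P_a$. For the second functor, given $(\sigma,g\colon\ell\sigma\to a)$, let
$\sigma\cdot g$ be the subcategory generated by $\sigma$ and $g$. If
$a\in\sigma$, the arrows $a\to\ell\sigma\to a$ are mutually inverse, so
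$\ell\sigma=a$, $g=\id_a$, and $\sigma\cdot g=\sigma$. Otherwise
$\sigma\cdot g$ is $\sigma$ with $a$ appended. In both cases
$\sigma\cdot g\in P_a$. For $\tau\in P_a$, we have
$(\sigma,g)\leq(\tau,\id_a)$ in the poset $(\ell/a)$ if and only if $\tau$
contains $\sigma$ and $g$, that is, $\sigma\cdot g\subseteq\tau$. This proves
the claim.

For $X\in\D(A)$ consider now the maps
\[
\colim_{P_a}\pi^\ast X_a\longrightarrow
\colim_{(\ell/a)}\big((\ell^\ast X)|_{(\ell/a)}\big)\longrightarrow
(\ell_!\ell^\ast X)_a\xrightarrow{\ \varepsilon_a\ }X_a.
\]
The first is invertible by (F1) and the second by (Der4). By pasting of mates
the composite is the counit $\pi_!\pi^\ast X_a\to X_a$, which is invertible by
(F1) applied to $\pi$. Thus the counit $\varepsilon\colon\ell_!\ell^\ast\to\id$
is invertible by (Der2). Applying $\colim_A$ to it shows that $\ell$ is
homotopy final.
\end{proof}

As in \cite[\S9]{Gro16b}, a functor $u\colon A\to B$, and left Kan extension
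along it, are called \textbf{left homotopy finite} if each slice $(u/b)$
receives a homotopy final functor from a homotopy finite category.
\textbf{Right homotopy finite} is the dual notion. For homotopy finite $A$, the
functor $\pi_A$ has both properties.

\begin{thm}\label{thm:finite}
Right exact morphisms preserve left homotopy finite left Kan extensions.
Dually, left exact morphisms preserve right homotopy finite right Kan
extensions.
\end{thm}

\begin{proof}
Let $u$ be left homotopy finite. By Lemma~\ref{lem:sd}, each $(u/b)$ receives a
homotopy final functor from a finite poset. Now apply
Proposition~\ref{prop:poset} and parts (iii) and (ii) of
Lemma~\ref{lem:formal}.
\end{proof}

\section{Cones, fibers, and rectangles}\label{sec:cones}

Throughout this section $\D$ is a pointed derivator, that is, one with a zero
object. We prove that $\D$ is stable if its cone morphism preserves fibers.

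\begin{con}\label{con:cone}
A square vanishing at $(0,1)$ is a \textbf{cofiber square} if it is
cocartesian, and a \textbf{fiber square} if it is cartesian. Let
$k\colon[1]\to\spn$ be the top edge, a sieve, and let $j\colon[1]\to\csp$ be
the right edge, a cosieve. By (F2), every object of $\D([1])$ is the top edge
of a cofiber square and the right edge of a fiber square, each unique up to
isomorphism. The values of these squares at $(1,1)$ and $(0,0)$, respectively,
are the \textbf{cone} and the \textbf{fiber},
\[
C=\colim_\spn\circ\,k_\ast,\qquad F=\Lim_\csp\circ\,j_!\colon\quad
\D^{[1]}\to\D.
\]
The morphism $k_\ast$ only adds a zero component, so it is right exact by (F3).
The same is therefore true of $C$.

Since $C$ preserves zero objects, it commutes with extension by zero. One says
that $C$ \textbf{preserves fibers} if the resulting comparison map
\[
CFY=C\Lim_\csp j_!Y\longrightarrow\Lim_\csp Cj_!Y\cong\Lim_\csp j_!CY=FCY
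\]
is invertible for all $Y\in\D^{[1]}([1])$. By the dual of
Lemma~\ref{lem:formal}(iv), this is the condition
\begin{equation}\tag{$\ast$}
\text{$C$ sends fiber squares in $\D^{[1]}$ to cartesian squares in $\D$.}
\end{equation}
Transposition preserves cartesian and cocartesian squares. Hence statements
about fiber or cofiber squares, such as $(\ast)$, apply equally to squares
vanishing at $(1,0)$.
\end{con}

\begin{prop}\label{prop:cofiber}
If $\D$ satisfies $(\ast)$, then all cofiber squares in $\D$ are cartesian.
\end{prop}

\begin{proof}
Let $(f\colon x\to y)\in\D([1])$. Extending by zero along the sieve
$\{1,2\}\subseteq\{1,2,3\}$ and then along the cosieve
$\{1,2,3\}\subseteq[3]$ gives
\[
w=(0\to x\xrightarrow{f}y\to0)\in\D([3]).
\]
Restrict $w$ along the monotone map
\[
[1]\times([2]\times[1])\to[3],\qquad(0,s,t)\mapsto t,\quad(1,s,t)\mapsto s+1.
\]
The result is a rectangle $W$ in $\D^{[1]}$, shown here next to its cone:
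\[
W:\ \vcenter{\xymatrix@-1pc{
(0\to x)\ar[r]\ar[d]&(0\to y)\ar[r]\ar[d]&(0\to0)\ar[d]\\
(x\to x)\ar[r]&(x\to y)\ar[r]&(x\to0)
}}
\qquad
CW:\ \vcenter{\xymatrix@-1pc{
x\ar[r]\ar[d]&y\ar[r]\ar[d]&0\ar[d]\\
0\ar[r]&Cf\ar[r]&\Sigma x.
}}
\]
The source of $W$ is constant horizontally and its target is constant
vertically. By (F3) and (F4), the left, right, and outer squares of $W$ are
therefore cartesian and cocartesian. The right and outer squares vanish at
their upper right corner, so their cones are cartesian by $(\ast)$. By (F5),
the left square of $CW$ is cartesian.

It remains to recognize this square as the cofiber square of $f$. It is
cocartesian because $C$ is right exact. Its lower left corner is $C(\id_x)$,
which vanishes by (F4). Its top edge is the cone, formed in $\D^{[1]}$, of a
morphism $0\to f$, and so is isomorphic to $f$ in $\D([1])$, again by (F4).
\end{proof}

To obtain the dual statement we check that the hypothesis is self-dual.

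\begin{lem}\label{lem:dual}
If $\D$ satisfies $(\ast)$, then so does $\D\op$. In other words, $F$ sends
cofiber squares in $\D^{[1]}$ to cocartesian squares in $\D$.
\end{lem}

\begin{proof}
Let $Y\in\D([1]\times\square)$ be a cofiber square in the second variable, with
top edge $Y'\in\D([1]\times[1])$. Extend $Y'$ to a fiber square
$V\in\D(\square\times[1])$ in the first variable, and then extend $V$ to a
cofiber square $Z\in\D(\square\times\square)$ in the second variable.

The four squares $Z(-,q)$, $q\in\square$, are the two components of $V$, the
zero square, and $CV$. All are fiber squares, the last one by $(\ast)$. Thus
$Z$ is a fiber square in the first variable, by (F3). Its right edge in that
variable is a cofiber square in the second variable with top edge $Y'$, and so
is isomorphic to $Y$. Hence $FY\cong Z((0,0),-)$, which is cocartesian by the
construction of $Z$.
\end{proof}

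\begin{thm}\label{thm:stable}
A pointed derivator whose cone morphism preserves fibers is stable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dual} it is enough to show that every cocartesian square $X$
is cartesian. Put $J=([2]\times[1])-\{(2,1)\}$. Extend $X$ by zero along the
sieve $\square\subseteq J$, and then take the left Kan extension to
$[2]\times[1]$. We obtain a rectangle
\[
\xymatrix@-0.8pc{
x\ar[r]\ar[d]&y\ar[r]\ar[d]&0\ar[d]\\
x'\ar[r]&y'\ar[r]&c
}
\]
with left square $X$, in which $c$ is the colimit over $J$ by (Der4). The
inclusion of the span $\{(1,0),(2,0),(1,1)\}$ in $J$ has the left adjoint
$(s,t)\mapsto(\max(s,1),t)$. So the right square is cocartesian by (F1), and
then so is the outer square by (F5). Both are transposes of cofiber squares,
hence cartesian by Proposition~\ref{prop:cofiber}. Now (F5) shows that $X$ is
cartesian.
\end{proof}

\section{The characterizations of stability}\label{sec:char}

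We now combine Theorems~\ref{thm:finite} and~\ref{thm:stable}. For functors
$u\colon A\to A'$ and $v\colon B\to B'$, the Kan extensions $u_!$ and $v_\ast$
are said to \textbf{commute} in $\D$ if the canonical mate
\[
(u\times\id)_!(\id\times v)_\ast\longrightarrow(\id\times v)_\ast(u\times\id)_!
\]
is invertible. By the calculus of mates, this one map is the comparison map
both for $v_\ast\colon\D^B\to\D^{B'}$ to preserve left Kan extensions along $u$
and for $u_!\colon\D^A\to\D^{A'}$ to preserve right Kan extensions along $v$
\cite[Lem.~4.8]{Gro16b}. The conditions below are labeled as in
\cite[\S3]{Gro16a}.

\begin{thm}\label{thm:main}
For any derivator $\D$, these conditions are equivalent.
\begin{itemize}
\item[(i)] $\D$ is stable.
\item[(ii)] $\colim_A$ and $\Lim_B$ commute in $\D$ for all homotopy finite $A$
and $B$.
\item[(iii.a)] $u_!$ and $v_\ast$ commute in $\D$ whenever $u$ is left homotopy
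finite.
\item[(iii.b)] $u_!$ and $v_\ast$ commute in $\D$ whenever $v$ is right
homotopy finite.
\item[(iv.a)] For all small categories $A$ and $B$, left homotopy finite left
Kan extensions are preserved by all left exact morphisms $\D^A\to\D^B$.
\item[(iv.b)] For all small categories $A$ and $B$, right homotopy finite right
Kan extensions are preserved by all right exact morphisms $\D^A\to\D^B$.
\item[(v)] $\D$ is pointed, and right homotopy finite right Kan extensions are
preserved by $C\colon\D^{[1]}\to\D$.
\item[(vi)] $\D$ is pointed, and homotopy finite limits are preserved by $C$.
\item[(vii)] $\D$ is pointed, and fibers are preserved by $C$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). All shifts of $\D$ are stable by (F3). A morphism between them is
therefore left exact if and only if it is right exact, since either property
means that it preserves zero objects and the same class of squares. So
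Theorem~\ref{thm:finite} gives (iv.a) and (iv.b). It also gives (v), because
$C$ is right exact.

By (F3), $v_\ast$ is left exact and $u_!$ is right exact. Hence (iv.a) implies
(iii.a), and (iv.b) implies (iii.b). Each of (iii.a) and (iii.b) contains (ii)
as a special case. Likewise (v) implies (vi), and (vi) implies (vii) because
$\csp$ is homotopy finite.

Assume (ii). For $A=B=\emptyset$ the canonical mate is the map from the initial
to the terminal object of $\D(\one)$, so $\D$ is pointed. For $A=\spn$ and
$B=\csp$ we learn that $\colim_\spn$ preserves cartesian squares. So does
$k_\ast$ by (F3), and therefore so does $C=\colim_\spn\circ\,k_\ast$. This
gives (vii).

Finally, (vii) implies (i) by Theorem~\ref{thm:stable}.
\end{proof}

\begin{thebibliography}{Gro16b}

\bibitem[Gro13]{Gro13}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators},
Algebr. Geom. Topol. \textbf{13} (2013), 313--374.

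\bibitem[Gro16a]{Gro16a}
M.~Groth, \emph{Characterizations of abstract stable homotopy theories},
arXiv:1602.07632, 2016.

\bibitem[Gro16b]{Gro16b}
M.~Groth, \emph{Revisiting the canonicity of canonical triangulations},
arXiv:1602.04846, 2016.

\bibitem[GPS14]{GPS14}
M.~Groth, K.~Ponto, and M.~Shulman, \emph{Mayer--Vietoris sequences in stable
derivators}, Homology Homotopy Appl. \textbf{16} (2014), 265--294.

\bibitem[GS17]{GS17}
M.~Groth and M.~Shulman, \emph{Generalized stability for abstract homotopy
theories}, arXiv:1704.08084, 2017.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017, available from the author's web page.

\bibitem[HTT]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton
University Press, 2009.

\bibitem[Ker]{Ker}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[PS14]{PS14}
K.~Ponto and M.~Shulman, \emph{The linearity of traces in monoidal categories
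and bicategories}, arXiv:1406.7854, 2014.

\bibitem[Wal85]{Wal85}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, in: Algebraic and
Geometric Topology, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
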